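# Quantum Cluster Characters of 2-Calabi–Yau Categories and Their Multiplication Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xiao and Xu proved a multiplication formula for weighted quantum cluster functions on a 2-Calabi–Yau triangulated category, in which the weights change from triangle to triangle. They left open whether some choice of weights computes quantum cluster variables. We show that a single complex-valued weight suffices when the endomorphism algebra of the cluster tilting object is Jacobian or, more generally, admits a hyperpotential. The resulting quantum cluster character is defined on all objects and satisfies multiplication formulas with scalar coefficients. If the category has a cluster structure, the character takes values in the quantum upper cluster algebra and computes all quantum cluster monomials.

## 1 Introduction, notation and main results

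The cluster variables of a cluster algebra [FZ] are defined by a recursion, which cluster characters solve in terms of quiver Grassmannians. Such characters were found by Caldero and Chapoton [CC] in Dynkin type, and by Palu [P1] for 2-Calabi–Yau triangulated categories with a cluster tilting object. They satisfy $X_MX_N=X_{M\oplus N}$. They also satisfy the formula of Caldero–Keller [CK] and Palu [P2], which expresses $X_MX_N$ through the non-split triangles between $M$ and $N$ in both directions.

For the quantum cluster algebras of Berenstein and Zelevinsky [BZ], the corresponding theory has been developed for hereditary categories. The characters are due to Rupel [Ru] and Qin [Q]. They obey a Hall-type product rule (see [BR]) and a quantum Caldero–Keller formula due to Chen, Ding and Zhang [CDZ]. The recent papers [FuZ] and [SXX] refine these results, again for acyclic quivers. For other quivers, Efimov [E] and Davison [Da] describe quantum cluster monomials by vanishing cycles on framed moduli spaces. This gives neither a character of an arbitrary object nor a formula for the product of two characters.

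Chen, Xiao and Xu [CXX, Theorem 1.2] obtained a quantum multiplication formula in a general 2-Calabi–Yau category, and Xiao, Xu and Yang [XXY] gave motivic and refined versions. In these formulas each middle term $L$ carries a function on the submodules of its module. That function depends on the triangle through which $L$ arises, so no fixed element is attached to $L$. The introduction of [CXX] leaves open whether suitable weights yield a quantum cluster character computing the quantum cluster variables. Our purpose is to construct such weights.

Throughout, $\mathcal C$ is a Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category over $k=\mathbb F_q$ with a basic cluster tilting object $T$. Put $B=\operatorname{End}T$, $F=\operatorname{Hom}(T,-)$ and $v=q^{1/2}$. As in [CXX], $\int$ denotes a finite sum, and $\operatorname{mt}$ denotes the middle term of an extension.

A *weight* is a complex-valued function $w$ on isomorphism classes of finite-dimensional $B$-modules with $w(0)=1$. It defines elements
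$$X_M=\int_{M_0\subseteq FM}w(FM/M_0)\,Y^{[FM/M_0]}\,X^{-\operatorname{ind}M}\tag{1.1}$$
of a quantum torus with skew form $\lambda$ (see Section 2.3). We call $w$ *multiplicative* if, for all modules $V',V''$,
$$\frac1{|\operatorname{Hom}_B(V'',V')|}\int_{\xi\in\operatorname{Ext}^1_B(V'',V')}w(\operatorname{mt}\xi)=v^{-\langle V'',V'\rangle_a}\,w(V'')\,w(V').\tag{1.2}$$
We call $w$ *normalized* if $w(S)=|\operatorname{End}S|^{1/2}$ for every simple module $S$ without self-extensions. Finally, set
$$\mathbb E(M,N)=\{\epsilon\in\operatorname{Hom}_{\mathcal C}(M,\Sigma N)\mid F\epsilon=0\},\qquad r(M,N)=\dim_k\mathbb E(M,N),$$
and $\lambda(M,N)=\lambda(\operatorname{ind}M,\operatorname{ind}N)$.

Our first result replaces the weight functions in [CXX, Theorem 1.2] by scalars (see Theorems 3.2 and 3.5).

**Theorem 1.1.** *A weight is multiplicative if and only if, for all $M,N\in\mathcal C$,*
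$$X_MX_N=\frac{v^{\lambda(M,N)}}{|\mathbb E(M,N)|}\int_{\epsilon\in\mathbb E(M,N)}X_{\operatorname{mt}\epsilon}.\tag{1.3}$$
*In this case we also have*
$$|\mathbb P\operatorname{Hom}(M,\Sigma N)|\,X_MX_N=v^{\lambda(M,N)}\Big(q^{r(N,M)}\int_{\mathbb P\epsilon\in\mathbb P\operatorname{Hom}(M,\Sigma N)}X_\epsilon+\int_{\mathbb P\eta\in\mathbb P\operatorname{Hom}(N,\Sigma M)}X_\eta\Big).\tag{1.4}$$
*Here $X_\epsilon=X_{\operatorname{mt}\epsilon}$ if $F\epsilon=0$. Otherwise $X_\epsilon$ is obtained by counting factorizations of $F\epsilon$ with the same weight $w$ (Definition 3.3).*

The second result provides the weights (see Theorem 4.4).

**Theorem 1.2.** *A normalized multiplicative weight exists whenever $B$ admits a hyperpotential (Definition 4.1). This includes all hereditary algebras and all finite-dimensional Jacobian algebras of quivers with reduced potential or hyperpotential.*

The third result extends the two-term formula of [Q] and [CXX, Theorem 1.4] beyond hereditary algebras (see Theorem 5.2). If $g$ differs from $-\operatorname{ind}M$ only in frozen coordinates, let $X_M^g$ denote (1.1) with last factor $X^g$.

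**Theorem 1.3.** *Let $w$ be multiplicative. Let $M,N$ be rigid with $\dim_k\operatorname{Hom}(M,\Sigma N)=1$, and take non-split triangles*
$$N\to L\to M\xrightarrow{\epsilon}\Sigma N,\qquad M\to L'\to N\xrightarrow{\eta}\Sigma M.$$
*Exactly one of $F\epsilon$, $F\eta$ vanishes, say $F\epsilon$. With $S=\operatorname{Im}F\eta$ and $h'=-\operatorname{ind}L+\widetilde B[S]$,*
$$X_MX_N=v^{\lambda(M,N)}\big(X_L+q^{-1}w(S)\,X_{L'}^{h'}\big).$$

Together with Theorem 1.2, the fourth result answers the question of [CXX] for algebras admitting a hyperpotential (see Theorem 5.4).

**Theorem 1.4.** *Suppose that $(\mathcal C,T)$ has a cluster structure and that $w$ is normalized and multiplicative. Then the quantum cluster monomials, specialized at $v$, are the characters of the rigid objects reachable from $\Sigma T$, up to frozen factors. The character of every object of $\mathcal C$ is a Laurent polynomial in every quantum cluster.*

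All four theorems apply, for example, to Amiot's cluster category of any non-degenerate Jacobi-finite quiver with potential over $k$ [A, KY].

We do not know whether a normalized multiplicative weight exists for every $\mathcal C$. The Hall algebra identities behind (1.3) and (1.4) do hold for every $\mathcal C$. Our weights need not be powers of $q$, and $X_\eta$ need not be a multiple of $X_{\operatorname{mt}\eta}$. Section 6.2 shows that (1.3) forces both features, already in type $A_3$.

Several ideas come from Donaldson–Thomas theory. Condition (1.2) says that $w$ defines an integration map, as in Reineke's work on hereditary algebras [Re]. Kontsevich and Soibelman [KS] proposed to construct such maps from vanishing cycles and an integral identity. Section 4 is an $\ell$-adic version of their idea, based on a theorem of Richarz [Ri]; for point counts in the presence of a cut, see [Fe]. Conjugation by the series of a torsion class, used in Section 5, goes back to Nagao [N] and Efimov [E].

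Section 2 fixes the setting. The multiplication formulas are proved in Section 3, and the weights are constructed in Section 4. Section 5 treats rigid objects and quantum cluster variables. Section 6 discusses two special cases.

## 2 2-Calabi–Yau categories and weights

### 2.1 Presentations

We use the following standard facts [KR, P1]. The functor $F$ induces an equivalence $\mathcal C/(\Sigma T)\simeq\operatorname{mod}B$; in particular, $F$ is full. For $T'\in\operatorname{add}T$ we have $\operatorname{Hom}(T',-)=\operatorname{Hom}_B(FT',F-)$ and $F\Sigma^2T'=\nu FT'$, where $\nu$ is the Nakayama functor.

Write $T=T_1\oplus\dots\oplus T_n$, let $S_1,\dots,S_n$ be the simple modules, and put $d_i=\dim_k\operatorname{End}S_i$. The class of a module $V$ is $[V]\in\mathbb N^n$. Each object $M$ has a triangle
$$T^1\xrightarrow{f}T^0\to M\xrightarrow{\delta}\Sigma T^1,\qquad T^0,T^1\in\operatorname{add}T,$$
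and $\operatorname{ind}M=[T^0]-[T^1]\in\mathbb Z^n$.

Put $P^i=FT^i$, and keep the letter $f$ for $Ff$. Then $FM=\operatorname{Coker}f$ and $F\Sigma M=\operatorname{Ker}\nu f$. Nakayama duality is a perfect pairing $(u,b)\mapsto\operatorname{Tr}(bu)$ between $\operatorname{Hom}(P^1,V)$ and $\operatorname{Hom}(V,\nu P^1)$. It gives an exact sequence
$$0\to\operatorname{Hom}(FM,V)\to\operatorname{Hom}(P^0,V)\to\operatorname{Hom}(P^1,V)\to D\operatorname{Hom}(V,F\Sigma M)\to0.\tag{2.1}$$
Set $(g,\mathbf c)=\sum_{i\le n}d_ig_ic_i$ and $(g,V)=(g,[V])$. Then
$$(\operatorname{ind}M,V)=\dim\operatorname{Hom}(FM,V)-\dim\operatorname{Hom}(V,F\Sigma M).\tag{2.2}$$

Define integers $b_{ij}$ and a bilinear form $\langle-,-\rangle_a$ on $\mathbb Z^n$ by
$$d_ib_{ij}=\dim\operatorname{Ext}^1_B(S_i,S_j)-\dim\operatorname{Ext}^1_B(S_j,S_i)=-\langle S_i,S_j\rangle_a.$$
Extend $(b_{ij})$ to an integer $m\times n$ matrix $\widetilde B$ that admits a skew-symmetric integral form $\lambda$ on $\mathbb Z^m$ with
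$$\lambda(\widetilde B\mathbf c,g)=(g,\mathbf c).\tag{2.3}$$
This is a compatible pair in the sense of [BZ]; principal coefficients always provide one. The matrix $\widetilde B$ has rank $n$. We regard $\mathbb Z^n$ as a subgroup of $\mathbb Z^m$ and write $g\equiv g'$ if the first $n$ coordinates agree.

### 2.2 Exact structure

**Lemma 2.1.** *Let $M,N\in\mathcal C$.*

1. *The elements of $\mathbb E(M,N)$ are the maps $\epsilon=\Sigma u\circ\delta$ with $u\colon T^1\to N$. The rule $\theta(\epsilon)=\operatorname{Tr}(\theta u)$ identifies $\operatorname{Hom}_B(FN,F\Sigma M)$ with the dual of $\mathbb E(M,N)$. Moreover, $\dim\operatorname{Hom}(M,\Sigma N)=r(M,N)+r(N,M)$.*
2. *For such $\epsilon$ and $L=\operatorname{mt}\epsilon$, the module $FL$ is the cokernel of $(f,-u)\colon P^1\to P^0\oplus FN$, and $\operatorname{ind}L=\operatorname{ind}M+\operatorname{ind}N$.*

*Proof.* (1) We have $F\epsilon=0$ if and only if $\epsilon$ vanishes on $T^0$, that is, factors through $\delta$. Hence $\mathbb E(M,N)$ is the cokernel of $\operatorname{Hom}(T^0,N)\to\operatorname{Hom}(T^1,N)$. Now apply (2.1) with $V=FN$. The dimension formula follows because $F$ is full.

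(2) The octahedral axiom gives a triangle $T^1\xrightarrow{(f,-u)}T^0\oplus N\to L\to\Sigma T^1$, which computes $FL$. Let $T_N^1\to T_N^0\to N$ be a presentation of $N$. The cocone of $T^0\oplus T_N^0\to T^0\oplus N\to L$ is an extension of $T^1$ by $T^1_N$. It splits because $T$ is rigid, and this gives the index. ∎

The next lemma is due to Palu [P1]. We give a proof because the $d_i$ may exceed $1$.

**Lemma 2.2.** *For any triangle $N\to L\to M\xrightarrow{\epsilon}\Sigma N$,*
$$\operatorname{ind}M+\operatorname{ind}N-\operatorname{ind}L\equiv\widetilde B[\operatorname{Im}F\epsilon].$$

*Proof.* For $h\colon Z\to Z'$ with cocone $C_h$, put
$$\Delta(h)=\operatorname{ind}Z+\operatorname{ind}\Sigma^{-1}Z'-\operatorname{ind}C_h.$$
The vector $\Delta(\mathrm{id}_Z)$ vanishes for $Z\in\operatorname{add}\Sigma T$, so it depends only on $FZ$. Call it $\Delta(FZ)$. By Lemma 2.1(2), $\Delta(h)=\Delta(\operatorname{Im}Fh)$ when $Fh$ is injective or surjective.

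Any $h$ factors as $h''h'$ through some $Z_0$, with $Fh'$ surjective and $Fh''$ injective. To see this, lift the factorization of $Fh$ and add a summand from $\operatorname{add}\Sigma T$ to $Z_0$. In the triangle $C_{h'}\to C_h\to C_{h''}\to\Sigma C_{h'}$, the last map is killed by $F$. Hence
$$\Delta(h)=\Delta(h')+\Delta(h'')-\Delta(FZ_0)=\Delta(\operatorname{Im}Fh).$$

For consecutive maps $Z'\xrightarrow{h}Z\xrightarrow{h'}Z''$ of a triangle, the definition gives $\Delta(h)+\Delta(h')=\Delta(FZ)$. Thus $\Delta$ is additive on short exact sequences of modules.

Finally, let $FZ=S_j$, where $Z$ has no summand in $\operatorname{add}\Sigma T$. Minimal presentations of $Z$ and $\Sigma^{-1}Z$ yield a minimal projective presentation and a minimal injective copresentation of $S_j$. Therefore
$$(\Delta(S_j),S_i)=\dim\operatorname{Ext}^1(S_i,S_j)-\dim\operatorname{Ext}^1(S_j,S_i)=d_ib_{ij}.\qquad\blacksquare$$

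### 2.3 The quantum torus and the Hall algebra

Let $\mathbb T$ be the $\mathbb C$-algebra with basis $X^g$, $g\in\mathbb Z^m$, and product $X^gX^{g'}=v^{\lambda(g,g')}X^{g+g'}$. Put $Y^{\mathbf c}=X^{\widetilde B\mathbf c}$. By (2.3),
$$Y^{\mathbf c}Y^{\mathbf c'}=v^{-\langle\mathbf c,\mathbf c'\rangle_a}Y^{\mathbf c+\mathbf c'},\qquad Y^{\mathbf c}X^g=v^{(g,\mathbf c)}X^{g+\widetilde B\mathbf c}=q^{(g,\mathbf c)}X^gY^{\mathbf c}.\tag{2.4}$$
Let $\widehat{\mathbb T}$ be the algebra of series supported on finitely many translates of $\widetilde B\mathbb N^n$.

The completed Hall algebra consists of all complex functions on isomorphism classes of modules, with product
$$(\alpha*\beta)(V)=\int_{V'\subseteq V}\alpha(V/V')\beta(V').$$
The constant function $\mathbf 1$ is invertible. Given a weight $w$, define
$$I(\alpha)=\sum_V\frac{\alpha(V)w(V)}{|\operatorname{Aut}V|}\,Y^{[V]}\in\widehat{\mathbb T}.$$

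Let $\iota_V(V')$ be the number of isomorphisms $V\to V'$, so that $I(\iota_V)=w(V)Y^{[V]}$. Riedtmann's formula [Rd] reads
$$\iota_{V''}*\iota_{V'}=|\operatorname{Hom}(V'',V')|^{-1}\int_{\xi\in\operatorname{Ext}^1(V'',V')}\iota_{\operatorname{mt}\xi}.$$
Together with (2.4), it proves the following.

**Lemma 2.3.** *The weight $w$ is multiplicative if and only if $I$ is an algebra homomorphism.*

Let $\mathsf e_M(V)$ be the number of epimorphisms $FM\to V$, and put $(\sigma_M\alpha)(V)=q^{(\operatorname{ind}M,V)}\alpha(V)$. For any weight and any $g\equiv-\operatorname{ind}M$,
$$X_M^g=I(\mathsf e_M)X^g,\qquad X^gI(\alpha)=I(\sigma_M\alpha)X^g.\tag{2.5}$$
Note also that $(\mathbf 1*\mathsf e_M)(V)=|\operatorname{Hom}(FM,V)|$.

## 3 Multiplication formulas

### 3.1 Counting factorizations

Fix $M,N\in\mathcal C$ and a non-trivial character $\psi\colon k\to\mathbb C^\times$. For $\theta\in\operatorname{Hom}_B(FN,F\Sigma M)$, define
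$$\mathsf f_\theta(V)=\big|\{FN\xrightarrow{a}V\xrightarrow{b}F\Sigma M\mid ba=\theta\}\big|,\qquad\mathsf z_\theta=\mathbf 1^{-1}*\sigma_M\mathsf f_\theta.$$

**Proposition 3.1.** *We have $\mathsf z_0=\mathsf e_M*\sigma_M\mathsf e_N$, and for each $\epsilon\in\mathbb E(M,N)$,*
$$\mathsf e_{\operatorname{mt}\epsilon}=\int_\theta\psi(\theta(\epsilon))\,\mathsf z_\theta.\tag{3.1}$$
*Consequently,*
$$\mathsf z_\theta=q^{-r(M,N)}\int_{\epsilon\in\mathbb E(M,N)}\psi(-\theta(\epsilon))\,\mathsf e_{\operatorname{mt}\epsilon}.\tag{3.2}$$

*Proof.* Sort the pairs with $ba=0$ by $V'=\operatorname{Im}a$. Applying (2.2) to $V/V'$ gives
$$\sigma_M\mathsf f_0(V)=\int_{V'\subseteq V}|\operatorname{Hom}(FM,V/V')|\,q^{(\operatorname{ind}M,V')}\mathsf e_N(V').$$
The right side is $(\mathbf 1*\mathsf e_M*\sigma_M\mathsf e_N)(V)$, which proves the first claim.

Write $\epsilon=\Sigma u\circ\delta$ and $L=\operatorname{mt}\epsilon$. By Lemma 2.1, a map $FL\to V$ is a pair of maps $a_0\colon P^0\to V$ and $a\colon FN\to V$ with $a_0f=au$. Fix $a$. By (2.1), such an $a_0$ exists if and only if $\operatorname{Tr}(bau)=0$ for all $b\colon V\to F\Sigma M$. In that case there are $|\operatorname{Hom}(FM,V)|$ choices. Orthogonality of characters and (2.2) give
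$$|\operatorname{Hom}(FL,V)|=\frac{|\operatorname{Hom}(FM,V)|}{|\operatorname{Hom}(V,F\Sigma M)|}\int_{a,b}\psi(\operatorname{Tr}(bau))=\int_\theta\psi(\theta(\epsilon))\,\sigma_M\mathsf f_\theta(V).$$
Multiplying on the left by $\mathbf 1^{-1}$ yields (3.1). Fourier inversion yields (3.2). ∎

### 3.2 The product of two characters

**Theorem 3.2.** *Formula (1.3) holds for all $M,N$ if and only if $w$ is multiplicative.*

*Proof.* Put $h=-\operatorname{ind}M-\operatorname{ind}N$. By (2.5), the left side of (1.3) is
$$v^{\lambda(M,N)}I(\mathsf e_M)\,I(\sigma_M\mathsf e_N)\,X^h.$$
By Lemma 2.1(2) and Proposition 3.1 with $\theta=0$, the right side is
$$v^{\lambda(M,N)}I(\mathsf e_M*\sigma_M\mathsf e_N)\,X^h.$$
These agree if $w$ is multiplicative.

Conversely, $\mathsf e_M$ is the sum of $\iota_{FM}$ and terms of smaller dimension. So the $\mathsf e_M$ span the finitely supported functions, and for fixed $M$ so do the $\sigma_M\mathsf e_N$. Hence (1.3) implies $I(\iota_{V''}*\iota_{V'})=I(\iota_{V''})I(\iota_{V'})$, which is (1.2). ∎

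For the rest of this section $w$ is multiplicative.

### 3.3 The projectivization of $\operatorname{Hom}_{\mathcal C}(M,\Sigma N)$

**Definition 3.3.** For $\eta\in\operatorname{Hom}(N,\Sigma M)$, put
$$X_\eta=\begin{cases}X_{\operatorname{mt}\eta},&F\eta=0,\\ q^{-r(N,M)}\,I(\mathsf z_{F\eta})\,X^{-\operatorname{ind}M-\operatorname{ind}N},&F\eta\ne0.\end{cases}$$
For $\epsilon\in\operatorname{Hom}(M,\Sigma N)$, define $X_\epsilon$ by exchanging $M$ and $N$.

**Lemma 3.4.** *The element $X_\eta$ is a finite linear combination of characters of objects, and it is unchanged when $\eta$ is multiplied by a non-zero scalar. Put $S=\operatorname{Im}F\eta$ and $h'=-\operatorname{ind}M-\operatorname{ind}N+\widetilde B[S]$. Then $h'\equiv-\operatorname{ind}(\operatorname{mt}\eta)$, and $X_\eta$ is supported on $h'+\widetilde B\mathbb N^n$. The coefficient of $X^{h'}$ is $w(S)$ times a power of $v$.*

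*Proof.* The first claim follows from (3.2), and the second from rescaling $a$. The congruence is Lemma 2.2. If $F\eta$ factors through $V$, then $S$ is a subquotient of $V$. If moreover $[V]=[S]$, the factorizations correspond to the isomorphisms $S\to V$. So $\mathsf z_{F\eta}$ is supported in classes $\ge[S]$, and in class $[S]$ it equals $\sigma_M\iota_S$. ∎

**Theorem 3.5.** *Formula (1.4) holds for all $M,N\in\mathcal C$.*

*Proof.* Put $r=r(M,N)$ and $r'=r(N,M)$, and set
$$\Pi=v^{-\lambda(M,N)}X_MX_N,\qquad\Pi'=v^{\lambda(M,N)}X_NX_M.$$
By (1.3), the sum of the $X_\eta$ with $\eta\neq0$ and $F\eta=0$ is $q^{r'}\Pi'-X_{M\oplus N}$.

Every $\theta$ has $q^{r'}$ lifts $\eta$. By Proposition 3.1 with $\epsilon=0$, the sum of the $X_\eta$ with $F\eta\ne0$ is therefore $X_{M\oplus N}-\Pi$. Adding the two sums, and arguing symmetrically for $\epsilon$, we get
$$\int_{\eta\ne0}X_\eta=q^{r'}\Pi'-\Pi,\qquad\int_{\epsilon\ne0}X_\epsilon=q^r\Pi-\Pi'.$$
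Eliminating $\Pi'$ gives
$$(q^{r+r'}-1)\Pi=q^{r'}\int_{\epsilon\neq0}X_\epsilon+\int_{\eta\ne0}X_\eta.$$
Divide by $q-1$ and use Lemma 2.1(1). ∎

## 4 Construction of multiplicative weights

### 4.1 Hyperpotentials

Let $p$ be the characteristic of $k$. Put $K=B/\operatorname{rad}B$ and $J=\operatorname{rad}B/\operatorname{rad}^2B$, and let $H$ be the tensor algebra of $J$ over $K$. Since $k$ is perfect, we can present $B$ as the quotient of $H$ by an admissible ideal.

Let $V_{\mathbf c}$ be the $K$-module of class $\mathbf c$. The $H$-module structures on it form the affine space
$$\operatorname{Rep}_{\mathbf c}=\operatorname{Hom}_K(V_{\mathbf c}\otimes_KJ,V_{\mathbf c})$$
over $k$. An element $W\in H$ acts on $V_{\mathbf c}$ by a $k$-linear operator $W(x)$ that depends polynomially on $x\in\operatorname{Rep}_{\mathbf c}$.

**Definition 4.1.** The algebra $B$ *admits a hyperpotential* if, for some such presentation, there are finitely many elements $W_\mu$ of the augmentation ideal of $H$ and integers $s_\mu\ge0$ with the following property. For every $\mathbf c$, each nilpotent $x\in\operatorname{Rep}_{\mathbf c}(k)$ at which the 1-form
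$$\omega=\sum_\mu\operatorname{tr}\big(W_\mu(x)^{p^{s_\mu}-1}\,dW_\mu(x)\big)$$
vanishes is a $B$-module.

**Example 4.2.** If $B$ is hereditary, then $B=H$ and the empty family works.

If $B$ is the Jacobian algebra of a reduced potential $W$, take the single element $W$ with $s_\mu=0$. Then $\omega=\sum_a\operatorname{tr}(\partial_aW\,da)$, whose nilpotent zeros are the $B$-modules.

Ladkani [L] allows more general relations $\rho_a$, indexed by arrows and satisfying $\sum_a(a\rho_a-\rho_aa)=0$. This condition says that $\sum_aa\rho_a$ is invariant under rotation of cycles. Hence $\sum_a\operatorname{tr}(\rho_a\,da)$ is a sum of forms $c\operatorname{tr}(\gamma^{l-1}d\gamma)$, with $c\in k$ and $\gamma$ a primitive cycle. Write $l=p^jl'$ with $p\nmid l'$. Such a form arises from $W_\mu=(c/l')^{1/p^j}\gamma^{l'}$ and $s_\mu=j$.

Infinite series cause no difficulty in either case. The closed ideal of relations contains a power $\mathfrak m^N$ of the arrow ideal. By Nakayama's lemma, truncating its generators modulo $\mathfrak m^{N+1}$ does not change it.

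### 4.2 Traces on nearby cycles

Fix $s\ge0$, and let $\mathbb W$ be the ring scheme of Witt vectors $(z_0,\dots,z_s)$. For ordinary potentials one may take $s=0$, so that $\mathbb W=\mathbb A^1$. The form
$$\vartheta=p^{-s}\,d\Big(\sum_ip^iz_i^{p^{s-i}}\Big)=\sum_iz_i^{p^{s-i}-1}dz_i$$
is defined over $\mathbb Z$. It is translation invariant and equals $dz_s$ at the origin.

Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Choose a character $\chi$ of $\mathbb W(k)$ that is non-trivial on the vectors $(0,\dots,0,*)$. Let $\mathcal L_\chi$ be the rank one character sheaf on $\mathbb W$ with trace function $\chi$ [De].

Let $\mathcal X$ be an affine space over $k$, and let $f\colon\mathcal X\to\mathbb W$ be a morphism. Over the field $k((\varpi))$, put
$$\mathcal L_f=([\varpi^{-1}]f)^*\mathcal L_\chi,$$
where the Teichmüller element $[\varpi^{-1}]$ multiplies the $i$-th coordinate by $\varpi^{-p^i}$.

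Let $\Psi$ be the nearby cycles functor for $\mathcal X\otimes k[[\varpi]]$. Fix a lift $\mathrm{Fr}$ of geometric Frobenius to the absolute Galois group of $k((\varpi))$, and define
$$\phi_f(x)=\operatorname{tr}\big(\mathrm{Fr},(\Psi\mathcal L_f)_x\big),\qquad x\in\mathcal X(k).$$
This function is invariant under automorphisms of $\mathcal X$ that preserve $f$. The closed subgroup generated by $\mathrm{Fr}$ maps isomorphically onto $\operatorname{Gal}(\bar k/k)$. So $\phi_f$ is the trace function of a constructible complex on $\mathcal X$, and Grothendieck's trace formula applies to it.

We use two results. Both are Galois equivariant, and both pass from torsion to $\ell$-adic coefficients in the usual way.

- **Künneth formula** (Gabber; [Il, Théorème 4.7]). One has $\Psi(\mathcal A\boxtimes\mathcal A')\cong\Psi\mathcal A\boxtimes\Psi\mathcal A'$.
- **Hyperbolic localization** ([Ri, Corollary to Theorem B]). Let $\mathbb G_m$ act linearly on $\mathcal X$. Let $i$ be the inclusion of the attracting subspace and $\pi$ its projection to the fixed subspace. Then $\pi_!i^*\Psi\mathcal A\cong\Psi\pi_!i^*\mathcal A$ for every $\mathbb G_m$-equivariant bounded complex $\mathcal A$ on the generic fibre.

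**Lemma 4.3.**

1. *If $f^*\vartheta$ does not vanish at $x$, then $\phi_f(x)=0$.*
2. *If $f(x',x'')=f'(x')+f''(x'')$, then $\phi_f(x',x'')=\phi_{f'}(x')\phi_{f''}(x'')$.*
3. *Let $\mathbb G_m$ act on $\mathcal X=\mathcal X^+\times\mathcal X^0\times\mathcal X^-$ with weights $1,0,-1$. Let $f$ be invariant, with restriction $f^0$ to $\mathcal X^0$. Then*
$$\int_{y\in\mathcal X^+(k)}\phi_f(y,x,0)=|\mathcal X^+(k)|\,\phi_{f^0}(x).$$

*Proof.* (1) For $\xi\in\mathcal X(k)$, let $\alpha$ be translation by $\varpi^{p^s}\xi$. It is the identity on the special fibre, so $\Psi\alpha^*\mathcal L_f\cong\Psi\mathcal L_f$.

All coordinates of the Witt difference $f\alpha-f$ are divisible by $\varpi^{p^s}$. By the invariance of $\vartheta$, the last coordinate is congruent to $\varpi^{p^s}(f^*\vartheta)(\xi)$ modulo $\varpi^{2p^s}$. Thus $G=[\varpi^{-1}](f\alpha-f)$ is regular over $k[[\varpi]]$ and reduces to $(0,\dots,0,(f^*\vartheta)(\xi))$.

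We have $\alpha^*\mathcal L_f\cong\mathcal L_f\otimes G^*\mathcal L_\chi$, and the second factor is lisse on $\mathcal X\otimes k[[\varpi]]$. The projection formula gives
$$\phi_f(x)=\chi\big(0,\dots,0,(f^*\vartheta)_x(\xi)\big)\,\phi_f(x).$$
Choose $\xi$ so that the first factor is not $1$.

(2) This follows from $\mathcal L_f\cong\mathcal L_{f'}\boxtimes\mathcal L_{f''}$ and the Künneth formula.

(3) The sheaf $\mathcal L_f$ is equivariant, and $fi=f^0\pi$. With $e=\dim\mathcal X^+$, hyperbolic localization gives
$$\pi_!i^*\Psi\mathcal L_f\cong\Psi\pi_!\pi^*\mathcal L_{f^0}\cong\Psi\mathcal L_{f^0}(-e)[-2e].$$
Take traces at $x$. ∎

### 4.3 The weight

**Theorem 4.4.** *If $B$ admits a hyperpotential, it has a normalized multiplicative weight.*

*Proof.* For a square matrix $A$, let $\mathrm{Wtr}(A)$ be the Witt sum of the Teichmüller lifts of its eigenvalues. Its coordinates are integer polynomials in the entries of $A$, and its ghost components are $\operatorname{tr}A^{p^i}$. It is invariant under conjugation and additive on direct sums.

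Take $s\ge\max s_\mu$, let $\mathsf V$ be the Verschiebung, and define
$$f_{\mathbf c}\colon\operatorname{Rep}_{\mathbf c}\to\mathbb W,\qquad f_{\mathbf c}(x)=\sum_\mu\mathsf V^{s-s_\mu}\,\mathrm{Wtr}(W_\mu(x)).$$
Over $\mathbb Z$, the last ghost component of $\mathsf V^{s-j}\mathrm{Wtr}(A)$ is $p^{s-j}\operatorname{tr}A^{p^j}$. So this map pulls $\vartheta$ back to $\operatorname{tr}(A^{p^j-1}dA)$. It follows that $f_{\mathbf c}^*\vartheta=\omega$.

For an $H$-module $V$ given by $x\in\operatorname{Rep}_{\mathbf c}(k)$, the number $\phi(V)=\phi_{f_{\mathbf c}}(x)$ depends only on the isomorphism class of $V$. Let $\langle-,-\rangle_H$ be the Euler form of $H$, and define
$$w(V)=v^{\langle V,V\rangle_H}\,\phi(V).\tag{4.1}$$
If $V$ is zero, or simple without self-extensions, then $\operatorname{Rep}_{[V]}$ is a point and $f_{[V]}=0$. So $\phi(V)=1$, and $w$ is a normalized weight.

Let $V',V''$ be $B$-modules. Scaling the summand $V'$ of $V'\oplus V''$ defines an action as in Lemma 4.3(3), with
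$$\mathcal X^0=\operatorname{Rep}_{[V']}\times\operatorname{Rep}_{[V'']},\qquad\mathcal X^+=\operatorname{Hom}_K(V''\otimes_KJ,V').$$
There is the standard exact sequence
$$0\to\operatorname{Hom}_H(V'',V')\to\operatorname{Hom}_K(V'',V')\to\mathcal X^+(k)\to\operatorname{Ext}^1_H(V'',V')\to0.$$
Parts (2) and (3) of the lemma therefore give
$$\frac1{|\operatorname{Hom}(V'',V')|}\int_{\xi\in\operatorname{Ext}_H^1(V'',V')}\phi(\operatorname{mt}\xi)=q^{-\langle V'',V'\rangle_H}\phi(V'')\phi(V').$$
Each middle term is nilpotent. By part (1), it contributes zero unless it is a $B$-module. So we may replace $\operatorname{Ext}^1_H$ by $\operatorname{Ext}_B^1$.

Multiply both sides by $v^{\langle V'\oplus V'',V'\oplus V''\rangle_H}$. The right side becomes
$$v^{\langle V',V''\rangle_H-\langle V'',V'\rangle_H}\,w(V'')w(V').$$
The algebras $H$ and $B$ have the same extensions between the $S_i$. Hence this exponent is $-\langle V'',V'\rangle_a$, and (1.2) holds. ∎

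## 5 Rigid objects and quantum cluster variables

In this section $w$ is any multiplicative weight. No geometry is used.

### 5.1 Conjugation by a torsion class

Let $R$ be rigid, and let $\mathcal T_R$ consist of the quotients of finite sums of copies of $FR$. Since $F$ is full, $\operatorname{Hom}(V,F\Sigma R)=0$ for $V\in\mathcal T_R$. By (2.1), $\operatorname{Ext}^1(FR,V)=0$ for such $V$, so $\mathcal T_R$ is a torsion class [AS]. Its torsion-free class is
$$\mathcal F_R=\{V\mid\operatorname{Hom}(FR,V)=0\}.$$
By (2.2),
$$(\operatorname{ind}R,V)=\dim\operatorname{Hom}(FR,V)\ \text{ on }\mathcal T_R,\qquad(\operatorname{ind}R,V)\le0\ \text{ on }\mathcal F_R.\tag{5.1}$$
Let $\mathbf 1_R$ be the characteristic function of $\mathcal T_R$. The series $A_R=I(\mathbf 1_R)$ has constant term $1$ and is invertible in $\widehat{\mathbb T}$.

**Proposition 5.1.** *Let $Z\in\mathcal C$ and $g\equiv-\operatorname{ind}Z$.*

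1. *The element $A_RX_Z^gA_R^{-1}$ lies in $\mathbb T$.*
2. *If $\operatorname{Hom}(R,\Sigma Z)=0$, then*
$$A_RX^g_ZA_R^{-1}=\int_{Z_0\subseteq FZ,\ FZ/Z_0\in\mathcal F_R}w(FZ/Z_0)\,Y^{[FZ/Z_0]}X^g.$$
*If in addition $FZ\in\mathcal T_R$, then $X_Z^g=A_R^{-1}X^gA_R$.*

*Proof.* We look for a function $\alpha$ with
$$\mathbf 1_R*\mathsf e_Z=\alpha*\sigma_Z\mathbf 1_R.\tag{5.2}$$
By (2.5), this gives $A_RX_Z^gA_R^{-1}=I(\alpha)X^g$. At $V$, the left side of (5.2) counts the maps $FZ\to V$ with cokernel in $\mathcal T_R$. This condition on the cokernel is unaffected by dividing $V$ by a submodule in $\mathcal T_R$.

(1) Let $f\colon P^1\to P^0$ present $Z$. By orthogonality of characters, the count equals
$$|\operatorname{Hom}(P^1,V)|^{-1}\int_{a,b}\psi(\operatorname{Tr}(baf)),\tag{5.3}$$
where $a\colon P^0\to V$ has cokernel in $\mathcal T_R$ and $b\colon V\to\nu P^1$ is arbitrary. Define $\alpha(V)$ by (5.3) with the extra condition $\operatorname{Ker}b\in\mathcal F_R$.

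Sort the terms of (5.3) by the torsion part $V'$ of $\operatorname{Ker}b$. The pair $(a,b)$ induces a pair for $V/V'$ that occurs in $\alpha(V/V')$ and has the same trace. Each such pair has $|\operatorname{Hom}(P^0,V')|$ lifts. This proves (5.2).

It remains to bound the support of $\alpha$. For a pair occurring in $\alpha(V)$, the dimensions of $\operatorname{Im}a$ and $\operatorname{Im}b$ are bounded in terms of $Z$. By (5.1),
$$\dim\operatorname{Hom}(FR,\operatorname{Coker}a)=(\operatorname{ind}R,\operatorname{Ker}b)+(\operatorname{ind}R,[\operatorname{Im}b]-[\operatorname{Im}a])$$
is bounded above. Since $\operatorname{Coker}a$ is generated by $FR$, its dimension is bounded, and so is $\dim V$. Hence $I(\alpha)\in\mathbb T$.

(2) Let $V'$ be the torsion part of $V$. Then $\operatorname{Hom}(V',F\Sigma Z)=0$. By (2.1) and the snake lemma, each map $a\colon FZ\to V/V'$ has exactly $q^{(\operatorname{ind}Z,V')}$ lifts to $V$.

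Suppose that $\operatorname{Coker}a\in\mathcal T_R$. The 2-Calabi–Yau property gives $\operatorname{Hom}(\operatorname{Im}a,F\Sigma R)=0$, so $(\operatorname{ind}R,\operatorname{Im}a)\ge0$. Since $(\operatorname{ind}R,V/V')\le0$, we get $(\operatorname{ind}R,\operatorname{Coker}a)\le0$. By (5.1), $a$ is surjective. Thus (5.2) holds with $\alpha$ equal to $\mathsf e_Z$ on $\mathcal F_R$ and zero elsewhere. ∎

### 5.2 The case of a simple extension space

Let $M,N$ be rigid. Suppose that $\operatorname{Hom}(M,\Sigma N)$ is simple both over $\operatorname{End}M$ and over $\operatorname{End}N$, and let $d$ be its dimension over $k$. Simplicity is automatic if $d=1$. By duality, $\operatorname{Hom}(N,\Sigma M)$ is also simple on both sides.

The space $\mathbb E(M,N)$ is a submodule, and $r(M,N)+r(N,M)=d$. We may therefore name the objects so that $r(M,N)=d$ and $r(N,M)=0$. Choose non-split triangles
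$$N\to L\to M\xrightarrow{\epsilon}\Sigma N,\qquad M\to L'\to N\xrightarrow{\eta}\Sigma M.$$
Put $S=\operatorname{Im}F\eta$ and $\kappa=v^{-d}w(S)$.

**Theorem 5.2.** *Let $g\equiv-\operatorname{ind}M$ and $g'\equiv-\operatorname{ind}N$. Put $h=g+g'$ and $h'=h+\widetilde B[S]$. Then $(g,S)=d=-(g',S)$, and*
$$X_M^gX_N^{g'}=v^{\lambda(g,g')}\big(X_L^h+\kappa v^{-d}X_{L'}^{h'}\big),\qquad X_N^{g'}X_M^g=v^{\lambda(g',g)}\big(X_L^h+\kappa v^{d}X_{L'}^{h'}\big).$$

*Proof.* Lemma 2.2 gives $h\equiv-\operatorname{ind}L$ and $h'\equiv-\operatorname{ind}L'$.

Since $\epsilon$ generates $\operatorname{Hom}(M,\Sigma N)$ on either side, the long exact sequences give $\operatorname{Hom}(M,\Sigma L)=0=\operatorname{Hom}(L,\Sigma N)$. The same argument applies to $\eta$. So $R=L\oplus L'$ has no extensions with $M$ or $N$, and hence is rigid.

The map $FL\to FM$ is onto, so $FM$, $FL$ and $FL'$ lie in $\mathcal T_R$. By Proposition 5.1(2), conjugation by $A_R$ sends $X_M^g$, $X_L^h$, $X_{L'}^{h'}$ to $X^g$, $X^h$, $X^{h'}$.

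We now find the quotients of $FN$ that lie in $\mathcal F_R$. The module $S\subseteq F\Sigma M$ is one of them. Any other is of the form $S/S'$, since $S$ is the cokernel of $FL'\to FN$. By (2.2), $\operatorname{ind}L$ pairs to zero with every such quotient. Hence
$$(\operatorname{ind}M+\operatorname{ind}N,S')=0.\tag{5.4}$$

Each non-zero map $FN\to F\Sigma M$ generates $\operatorname{Hom}(FN,F\Sigma M)\cong\operatorname{Hom}(N,\Sigma M)$ under precomposition. Therefore all these maps have image $S$. It follows that $\dim\operatorname{Hom}(FN,S)=d$, and that $\operatorname{Hom}(FN,S')=0$ if $S'\ne S$.

Rigidity of $M$ gives $\operatorname{Hom}(FM,S')=0$. If $S'\neq S$, then (5.4) and (2.2) force $\operatorname{Hom}(S',F\Sigma M)=0$, so $S'=0$. The only quotients in $\mathcal F_R$ are thus $0$ and $S$, and
$$A_RX_N^{g'}A_R^{-1}=\big(1+w(S)Y^{[S]}\big)X^{g'}.$$

Rigidity of $N$ gives $\operatorname{Hom}(S,F\Sigma N)=0$, so $(g',S)=-d$. Since $(h,S)=0$, we get $(g,S)=d$. Both formulas now follow from (2.4). ∎

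### 5.3 Quantum seeds

Attach to the vertices $t$ of the $n$-regular tree the quantum seeds obtained from $(\lambda,\widetilde B)$ at the root $t_0$. Write $x_1(t),\dots,x_m(t)$ for their variables and $X_t^a$ for their normalized monomials. Write $b^i(t)$ for the columns of $\widetilde B(t)$, and $e_1,\dots,e_m$ for the standard basis. We use these facts from [BZ, Sections 3–5].

- **(Q1)** Each pair $(\lambda_t,\widetilde B(t))$ satisfies (2.3), and $X_t^aX_t^{a'}=v^{\lambda_t(a,a')}X_t^{a+a'}$.
- **(Q2)** If $t'=\mu_it$ and $b=b^i(t)$, then $x_i(t')=X_t^{-e_i+[b]_+}+X_t^{-e_i+[-b]_+}$.
- **(Q3)** For either sign $\varepsilon$, we have $\widetilde B(t')=E_\varepsilon\widetilde B(t)E'_\varepsilon$ with $E'_\varepsilon$ an integer matrix. Here $E_\varepsilon$ is the involution that sends $e_i$ to $-e_i+[-\varepsilon b]_+$ and fixes the other $e_j$.
- **(Q4)** Every quantum cluster variable is a Laurent polynomial over $\mathbb Z[v^{\pm1}]$ in every cluster.

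In [BZ] the parameter is an indeterminate. By (Q4) for $t_0$, we may specialize it to $q^{1/2}$ and regard all variables as elements of $\mathbb T$. The relations above survive once denominators are cleared.

Let $U(t)=\bigoplus_iU_i(t)$ be obtained from $U(t_0)=\Sigma T$ by Iyama–Yoshino mutation [IY]. We say that $(\mathcal C,T)$ *has a cluster structure* (compare [BIRS]) if two conditions hold. First, no algebra $\operatorname{End}U(t)$ has a loop in its quiver. Second, for all $t$ and $i$, the two exchange triangles of $U_i(t)$ have middle terms
$$\bigoplus_{j\le n}U_j(t)^{[b_{ji}(t)]_+}\qquad\text{and}\qquad\bigoplus_{j\le n}U_j(t)^{[-b_{ji}(t)]_+},$$
in some order. Assume this from now on.

Let $t'=\mu_it$. Because there are no loops, the exchange triangles identify $\operatorname{Hom}(U_i(t),\Sigma U_i(t'))$ with the residue fields of both $\operatorname{End}U_i(t)$ and $\operatorname{End}U_i(t')$. So Section 5.2 applies to this pair, and by induction $d=d_i$.

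Call $t$ *good* if there is $G\in GL_m(\mathbb Z)$, fixing $e_j$ for $j>n$, such that $G\widetilde B(t)\mathbb Z^n\subseteq\widetilde B\mathbb Z^n$ and
$$Ge_j\equiv-\operatorname{ind}U_j(t),\qquad x_j(t)=X_{U_j(t)}^{Ge_j}\qquad(j\le n).$$
The root is good, with $G=1$.

For good $t$, put $A_t=A_{U(t)}$. Proposition 5.1(2) gives $x_j(t)=A_t^{-1}X^{Ge_j}A_t$. This also holds for frozen $j$, by (2.4). Since $q$ is not a root of unity, comparing commutation relations shows that
$$\lambda_t(a,a')=\lambda(Ga,Ga'),\qquad X_t^a=A_t^{-1}X^{Ga}A_t.\tag{5.5}$$
In particular, $\mathbb T_t=A_t^{-1}\mathbb TA_t$ is the ring of Laurent polynomials in the cluster at $t$.

**Lemma 5.3.** *Let $t$ be good, let $t'=\mu_it$, and put $b=b^i(t)$. Let $S$ and $\kappa$ be attached to the pair $\{M,N\}=\{U_i(t),U_i(t')\}$. Put $\varepsilon=1$ if $U_i(t)=M$, and $\varepsilon=-1$ otherwise. Then $Gb=\varepsilon\widetilde B[S]$, and for $g^*=GE_\varepsilon e_i$,*
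$$X_{U_i(t')}^{g^*}-x_i(t')=(\kappa-1)\,X_t^{-e_i+[\varepsilon b]_+}.\tag{5.6}$$
*If $\kappa=1$, then $t'$ is good.*

*Proof.* Write $Gb=\widetilde B\mathbf c$. By (Q1) and (5.5),
$$(Ge_j,\mathbf c)=\lambda(Gb,Ge_j)=d_i\delta_{ij}.$$
For $j\le n$ with $j\ne i$, the object $U_j(t)$ has no extensions with $M$ or $N$. Since $S$ is a quotient of $FN$ and a submodule of $F\Sigma M$, (2.2) gives $(Ge_j,S)=0$. Theorem 5.2 gives $(Ge_i,S)=\varepsilon d_i$. Hence $\mathbf c=\varepsilon[S]$.

Put $h=G[-\varepsilon b]_+$ and $h'=G[\varepsilon b]_+=h+\widetilde B[S]$. By the cluster structure, these are congruent to $-\operatorname{ind}L$ and $-\operatorname{ind}L'$ in some order. If the order is reversed, Lemma 2.2 gives $\widetilde B[S]\equiv0$, and then both orders are valid. So $h\equiv-\operatorname{ind}L$.

With $g=Ge_i$, it follows that $g^*=h-g\equiv-\operatorname{ind}U_i(t')$. Since $L,L'\in\operatorname{add}U(t)$, Theorem 5.2 and Proposition 5.1(2) yield
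$$\begin{aligned}x_i(t)\,X^{g^*}_{U_i(t')}&=v^{\lambda(g,g^*)}A_t^{-1}\big(X^h+\kappa v^{-\varepsilon d_i}X^{h'}\big)A_t\\&=A_t^{-1}X^g\big(X^{h-g}+\kappa X^{h'-g}\big)A_t.\end{aligned}$$
The second equality uses $\lambda(g,\widetilde B[S])=-\varepsilon d_i$. Cancel $x_i(t)$ and compare with (Q2) to obtain (5.6).

If $\kappa=1$, then $GE_\varepsilon$ has the properties required at $t'$, by (5.6) and (Q3). ∎

### 5.4 Quantum cluster monomials

It remains to show that $\kappa=1$. We deduce this from the Laurent property, which avoids any computation of the weight (4.1).

**Theorem 5.4.** *Suppose that $(\mathcal C,T)$ has a cluster structure and that $w$ is normalized and multiplicative. Then every vertex is good, and $\kappa=1$ on every edge. Moreover:*

1. *For $a\in\mathbb N^n$ and $Z=\bigoplus_jU_j(t)^{a_j}$, the quantum cluster monomial $X_t^a$ equals $X_Z^{Ga}$.*
2. *The elements $X_Z^g$, for $Z\in\mathcal C$ and $g\equiv-\operatorname{ind}Z$, span a subalgebra of $\bigcap_t\mathbb T_t$ that contains the specialized quantum cluster algebra.*

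*Proof.* At the root, Lemma 5.3 gives $\widetilde Be_i=\varepsilon\widetilde B[S]$. So $S=S_i$, and $\kappa=1$ because $w$ is normalized. Thus $t_0$ and all its neighbours are good.

Suppose that $t$ and all its neighbours are good. Let $t'=\mu_it$ and $j\ne i$. We show that $\kappa=1$ on the edge from $t'$ to $\mu_jt'$. Then $t'$ and all its neighbours are good, and the induction continues.

Put $t''=\mu_jt$, which is good. Apply (5.6) at $t'$ in direction $j$. Its left side lies in $\mathbb T_{t''}$, by Proposition 5.1(1) and (Q4). If $\kappa\neq1$, we obtain
$$y=X_{t'}^a\in\mathbb T_{t''}\qquad\text{with }a_j=-1,\ a_i\ge0.$$

Grade $\mathbb T_t$ by the exponent of $x_j(t)$. The element $y$ is the product of $x_i(t')^{a_i}$ and a monomial of degree $-1$. So $y\in\mathbb T_t$, and its exponents lie on a line parallel to $b^i(t)$. One monomial of $x_i(t')$ has degree $0$, and the other has degree at least $0$. Hence the component $y_{-1}$ of degree $-1$ is non-zero.

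On the other hand, $y=\sum_lc_l\,x_j(t'')^l$, where the sum is finite and each $c_l\in\mathbb T_t$ has degree $0$. The element $x_j(t'')$ is homogeneous of degree $-1$. Multiply on the right by a large power of it and compare degrees in the domain $\mathbb T_t$. This gives
$$y_{-1}=c_1\,x_j(t'').$$
Newton polytopes add under multiplication in a quantum torus. So the Newton polytope of $y_{-1}$ contains a segment parallel to $b^j(t)$. This is impossible, because $b^i(t)$ and $b^j(t)$ are linearly independent. Therefore $\kappa=1$.

Statement (1) now follows from (5.5) and Proposition 5.1(2). In (2), the span is closed under products by Theorem 3.2. It lies in each $\mathbb T_t$ by Proposition 5.1(1), and it contains all quantum cluster variables by (1). ∎

## 6 Special cases

### 6.1 The hereditary case

If $B$ is hereditary with Euler form $\langle-,-\rangle$, then (4.1) for the empty family gives $w(V)=v^{\langle V,V\rangle}$. Suppose that $M$ has no summand in $\operatorname{add}\Sigma T$. Then $(\operatorname{ind}M,V)=\langle FM,V\rangle$, and so
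$$X_M=\int_{M_0\subseteq FM}v^{-\langle M_0,FM/M_0\rangle}X^{-\operatorname{ind}M+\widetilde B[FM/M_0]}.$$
Up to conventions and a frozen factor, this is Rupel's character, denoted $\tilde X_M$ in [CXX, Section 6]. Formula (1.3) becomes the known Hall-type rule. In this case [CDZ] expresses the remaining terms of the Caldero–Keller formula more explicitly, as products of characters.

### 6.2 The oriented triangle

Let $\mathcal C$ be the cluster category of type $A_3$, with $T$ chosen so that $B$ is the oriented 3-cycle with radical square zero. Number the simple modules so that the projective module $P_i$ has top $S_i$ and socle $S_{i+1}$.

Let $w$ be normalized and multiplicative. Applying (1.2) to the pairs $(V'',V')=(S_{i+1},S_i)$, $(S_1,S_2)$ and $(P_1,S_3)$ gives
$$w(S_i\oplus S_{i+1})=v,\qquad w(P_1)=v,\qquad w(P_1\oplus S_3)=q.$$
The pair $(S_1,S_2\oplus S_3)$ then gives
$$w(S_1\oplus S_2\oplus S_3)=2q-q^2\le0.$$
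So no normalized weight whose values are powers of $q^{1/2}$ satisfies (1.3).

Now let $M$ and $N$ be the objects without summands in $\operatorname{add}\Sigma T$ such that $FM=S_1$ and $FN=S_2\oplus S_3$. We have $F\Sigma M=\tau S_1=S_2$. Take $\eta\colon N\to\Sigma M$ to be the projection onto this summand, so that $F(\operatorname{mt}\eta)=S_3$.

The space $\mathbb E(M,N)$ is a line, and its non-zero elements satisfy $F(\operatorname{mt}\epsilon)=P_1\oplus S_3$. By (3.2), the coefficient of $Y^{(1,1,1)}$ in $I(\mathsf z_{F\eta})$ is
$$q^{-1}\big((2q-q^2)-q\big)=1-q\ne0.$$
The coefficient of $Y^{(0,1,0)}$ is also non-zero, by Lemma 3.4. But $X_{\operatorname{mt}\eta}$ has only two terms, whose exponents differ by $\widetilde B[S_3]$. Hence $X_\eta$ is not a monomial multiple of $X_{\operatorname{mt}\eta}$.
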